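\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\hf}{\hat f}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\tint}{T_{\rm int}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
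\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{The Relaxation Time of the Square Plaquette Model in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square plaquette model is a short range spin system, without disorder or kinetic constraints, that serves as a basic model of a strong glass. Chleboun and Smith analysed its dynamics in boxes of side $e^{\beta/2}$. We treat the model on all of $\Z^2$. Our main result is that the relaxation time of the Glauber dynamics is of order $e^{4\beta}\log\beta$ as $\beta\to\infty$, with upper and lower bounds that match up to a constant factor. This is the time scale on which the energy relaxes. The integrated autocorrelation time of a single spin is only of order $e^{3\beta}$, as predicted in the physics literature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

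This paper determines the order of the low temperature relaxation time of the square plaquette model (SPM) on $\Z^2$. The model has spins $\sigma_x\in\{-1,+1\}$ and formal Hamiltonian
\[
H(\sigma)=-\frac12\sum_{P}\prod_{x\in P}\sigma_x\,,
\]
where $P$ runs over the unit squares, or \emph{plaquettes}. A plaquette with spin product $-1$ is called a \emph{defect}. Plaquette models were proposed in \cite{NM,Gar} as systems in which the constraints that kinetically constrained models of glasses impose by hand arise from an ordinary interaction. They have no phase transition, yet their single-spin Glauber dynamics become very slow as the inverse temperature $\beta$ grows. The basic question is how slow.

The SPM is expected to obey an Arrhenius law, with time scales of the form $e^{c\beta}$. Simulations and heuristics give $c=3$ for the decay of the spin autocorrelation (see \cite{JBG} and the references there). The triangular plaquette model is slower: Bartholdi, Hartarsky and Mitrofanov \cite{BHM} recently proved that its infinite volume relaxation time is at least of order $e^{c\beta^2}$.

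Rigorous work on the SPM has concerned equilibrium and small volumes. Chleboun, Faggionato, Martinelli and Toninelli \cite{CFMT} proved strong spatial mixing beyond the length scale $\beta e^{\beta}$. This implies that the infinite volume relaxation time $\trel$ is finite, but the standard argument only gives a doubly exponential bound. Chleboun and Smith \cite{CS1,CS2} studied boxes of side $e^{\beta/2}$. Up to powers of $\beta$, they found relaxation times $e^{3.5\beta}$ for plus boundary conditions and $e^{4\beta}$ for periodic ones, and they proved cutoff in the periodic case. With these boundary conditions such a box is in a ground state with high probability, and their proofs rest on this fact. Arrhenius bounds for larger boxes are announced in \cite{CS1}, in a companion paper which to our knowledge has not appeared. We know of no earlier rigorous determination of the exponent in infinite volume, where defects have positive density and move by assisting one another.

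Our main result (Theorem \ref{ThmRel}) is that
\[
\trel\asymp e^{4\beta}\log\beta\,.
\]
So the Arrhenius law holds with activation energy $4$, and it has a correction that is doubly logarithmic in the defect density. We also prove that the integrated autocorrelation time of a spin is of order $e^{3\beta}$, while that of the energy is of order $\trel$ (Theorem \ref{ThmAuto}). The predicted exponent $3$ is therefore correct for the spins, but it is not the exponent of the spectral gap. For comparison, the classical bounds for the planar Fredrickson--Andersen model with one facilitating spin, the kinetically constrained counterpart of the SPM, differ by a logarithmic factor \cite{CMRT}.

For the upper bound we expand functions in the Fourier--Walsh basis of the defects. Canonical paths \cite{Sin} within a single row yield linear relations between Fourier coefficients, provided that the index set avoids a certain half strip. This condition always holds at the north-east extreme of the index set, and that reduces the problem to a Hardy inequality in the plane. For the lower bound we build a test function that counts defects, with discounts for those likely to annihilate soon.

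Three ingredients have precedents. The motion of defects by exchange of pairs is described in \cite{JBG} and underlies the paths of \cite{CS1,CS2}. The Fourier expansion turns annihilation into branching, as in the mapping of Jack, Mayer and Sollich \cite{JMS}. Working at an extreme point is similar in spirit to the exterior condition of Martinelli and Toninelli \cite{MT}. No result of these papers is used in the proofs.

\subsection{Guide to Paper}

Section \ref{SecNot} fixes notation and gives the heuristic behind the factor $\log\beta$. Section \ref{SecMain} states the results. Section \ref{SecPaths} contains the canonical path estimates, and Section \ref{SecUpper} deduces the upper bound on $\trel$. Section \ref{SecLower}, which is independent of these two sections, proves the lower bound. Section \ref{SecAuto} treats the autocorrelation times.

\section{Notation and Background}\label{SecNot}

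\subsection{Basic Conventions}

Let $e_1,e_2$ be the standard basis, let $|x|=\max(|x_1|,|x_2|)$, and let $[a:b]=[a,b]\cap\Z$. All distances refer to this norm. To \emph{transpose} a statement or definition is to exchange the two coordinates in it. Throughout,
\[
q=e^{-\beta},\qquad p=\frac{q}{1+q},\qquad \ell=\lceil 1/q\rceil .
\]
We always assume that $\beta$ exceeds a large absolute constant. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. A function is \emph{local} if it depends on finitely many spins.

\subsection{Equilibrium Gibbs measures}

For $y\in\Z^2$ put $\eta_y=1$ if $\sigma_y\sigma_{y+e_1}\sigma_{y+e_2}\sigma_{y+e_1+e_2}=-1$, and $\eta_y=0$ otherwise. We identify $\eta$ with the set of defects. Flipping the spin at $x$ gives a configuration $\sigma^x$ and toggles $\eta$ on
\[
Q_x=\{x,\ x-e_1,\ x-e_2,\ x-e_1-e_2\}.
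\]
The Gibbs measure on a rectangle with free boundary conditions gives a weight $q$ to each defective plaquette contained in the rectangle. Configurations in the rectangle are in bijection with choices of these defects and of the spins in one fixed row and one fixed column. Hence the defects are i.i.d.\ Bernoulli$(p)$, and the free measures are the marginals of a single measure $\pi$ on $\{-1,+1\}^{\Z^2}$. This is the unique infinite volume Gibbs measure \cite[Theorem 1]{CFMT}. Flipping an entire row or column of spins preserves both $\eta$ and $\pi$.

Let $\phi_y=(\eta_y-p)/\sqrt{p(1-p)}$, which takes the values $q^{-1/2}$ and $-q^{1/2}$. The products $\phi_A=\prod_{y\in A}\phi_y$ over finite sets $A$ form an orthonormal basis for functions of $\eta$. We write $\hf(A)=\pi(f\phi_A)$, and abbreviate $\hf(A\cup\{y,w\})$ to $\hf(A,y,w)$, and so on. For a function of $\eta$ we have $\var(f)=\sum_{A\ne\emptyset}\hf(A)^2$.

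\subsection{Glauber dynamics}

The spin at $x$ flips at the Metropolis rate
\[
c_x=\min\{1,q^{\,4-2|\eta\cap Q_x|}\}.
\]
This defines a $\pi$-reversible Markov semigroup $P_t$, and the local functions are a core for its generator \cite{Lig}. With $\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma)$, the Dirichlet form satisfies
\begin{equation}\label{EqDir}
\cD(f)=\frac12\sum_x\pi\big(c_x(\nabla_xf)^2\big)\le\sum_x\pi\big(\1\{|\eta\cap Q_x|\ge2\}(\nabla_xf)^2\big).
\end{equation}
The inequality follows from reversibility, since one of $\sigma,\sigma^x$ has at least two defects in $Q_x$.

\subsection{Spectral gap}

\begin{defn}[Relaxation and Autocorrelation Times]
The relaxation time, or inverse spectral gap, is $\trel=\sup_f\var(f)/\cD(f)$. The integrated autocorrelation time of a nonconstant local function $g$ is
\begin{equation}\label{EqInt}
\tint(g)=\int_0^\infty\frac{\cov(g,P_tg)}{\var(g)}\,dt=\sup_f\frac{\cov(f,g)^2}{\var(g)\,\cD(f)}\le\trel .
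\end{equation}
Both suprema are over nonconstant local $f$. The second equality follows from the spectral theorem.
\end{defn}

Let $\pi_L$ be the free measure on $[0:L]^2$, and let $\trel^{\rm free}(L)$ be the relaxation time of its Metropolis dynamics. The corresponding Dirichlet form is
\[
\cD_L(f)=\frac12\sum_{x\in[0:L]^2}\sum_s\min\{\pi_L(s),\pi_L(s^x)\}\,(\nabla_xf(s))^2 .
\]
By reversibility, $\pi(c_x\1\{\sigma=s\text{ on }[0:L]^2\})$ is at most this minimum, with equality for $x\in[1:L-1]^2$. Therefore, for $f$ supported in the box,
\begin{equation}\label{EqFree}
\cD(f)\le\cD_L(f),\qquad\text{and so}\qquad\trel^{\rm free}(L)\le\trel .
\end{equation}

\subsection{Heuristics for the Two Time Scales}

This subsection is informal and is not used in the proofs.

An isolated defect moves by one step when it emits a pair of adjacent defects, which happens at rate $q^2$. The pair then walks along a line at rate one. The step is undone unless the pair is absorbed by a second defect. If that defect is at distance $k$, absorption has probability about $1/k$. Typically $k\asymp\ell$, so defects hop, and spins decorrelate, at rate $q^3$.

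Hopping conserves the number of defects. This number drops only when two defects meet and leave as a pair. The defects should thus behave like planar annihilating walks of density $q$, which relax in time
\begin{equation}\label{EqHeur}
\frac1q\sum_{\rho=2^j\le q^{-1/2}}\frac1{D(\rho)}\,,
\end{equation}
where $D(\rho)$ is the diffusivity on length scale $\rho$.

Taking $D(\rho)=q^3$ would give $\beta e^{4\beta}$. However, two defects in the same row at distance $k\ll\ell$ move vertically \emph{together}, at the larger rate $q^2/k$. For each $k$ a defect has such a partner with probability about $q$, so each dyadic range of $k$ adds $q^3$ to the diffusivity. On scale $\rho$, only partners with $k\ge\ell/\rho^{O(1)}$ are exchanged often enough to count. Hence $D(\rho)\asymp q^3\log\rho$, and \eqref{EqHeur} is of order $q^{-4}\sum_{j\le\beta}1/j\asymp e^{4\beta}\log\beta$.

\section{Main Results}\label{SecMain}

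\begin{thm}[Relaxation Time]\label{ThmRel}
There are constants $C,\beta_0<\infty$ such that, for all $\beta\ge\beta_0$, the square plaquette model on $\Z^2$ satisfies
\[
C^{-1}e^{4\beta}\log\beta\ \le\ \trel\ \le\ C\,e^{4\beta}\log\beta .
\]
The upper bound also holds for $\trel^{\rm free}(L)$ for every $L$, and the lower bound for every $L\ge e^{10\beta}$.
\end{thm}

Let $H_L=\sum_{y\in[0:L-1]^2}\eta_y$, which is the energy of the box $[0:L]^2$ up to an additive constant.

\begin{thm}[Autocorrelation Times]\label{ThmAuto}
For the dynamics on $\Z^2$, as $\beta\to\infty$ and uniformly in $L\ge e^{10\beta}$,
\[
\tint(\sigma_0)\asymp e^{3\beta}\qquad\text{and}\qquad\tint(H_L)\asymp e^{4\beta}\log\beta .
\]
\end{thm}

\begin{remark}
The heat-bath rates lie between $c_x/2$ and $c_x$, so both theorems also hold for them. We make no claim about fixed or periodic boundary conditions. The exponent $4$ found on small tori in \cite{CS1,CS2} has a different origin, namely the flipping of whole rows and columns in a ground state.
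\end{remark}

\section{Construction and Analysis of Canonical Paths}\label{SecPaths}

All paths in this section flip spins in a single row. We bound their cost and then restate the bounds in terms of Fourier coefficients.

\subsection{Paths Along a Row}

The \emph{domino} at $y$ is $d_y=\{y,y+e_2\}$. It is \emph{empty}, \emph{odd} or \emph{full} if it contains $0$, $1$ or $2$ defects. For $k\ge1$ let
\[
S(y,k)=\{y+e_2+ie_1:\ 1\le i\le k\}.
\]
Flipping the spins of $S(y,k)$ toggles $\eta$ on $d_y\cup d_{y+ke_1}$ and nowhere else. Let $\nabla_{y,k}f$ be the resulting change in $f$, and put $\cE_{y,k}=\sum_{x\in S(y,k)}c_x(\nabla_xf)^2$.

\begin{lemma}[Sliding a Pair]\label{LemSlide}
Let $f$ be local, and let $\omega\ge0$ depend only on which of the dominoes $d_{y+ie_1}$, $i\in\Z$, are odd. Then
\begin{align}
\pi\big(\omega\,\1\{d_y\text{ odd}\}(\nabla_{y,k}f)^2\big)&\le kq^{-2}\,\pi(\omega\,\cE_{y,k}),\label{EqSlideOdd}\\
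\pi\big(\omega\,\1\{d_y\text{ full}\}(\nabla_{y,k}f)^2\big)&\le k\,\pi(\omega\,\cE_{y,k}).\label{EqSlideFull}
\end{align}
Inequality \eqref{EqSlideFull} also holds with $d_{y+ke_1}$ in place of $d_y$.
\end{lemma}

\begin{proof}
Flip the spins of $S(y,k)$ from left to right, and bound $(\nabla_{y,k}f)^2$ by $k$ times the sum of the squared increments. The weight $\omega$ is constant along this path. After $i$ flips only $d_y$ and $d_{y+ie_1}$ have been toggled. So the number of defects never exceeds its initial value by more than $j$, where $j=2$ if $d_y$ is odd and $j=0$ if it is full. For a step from $\sigma'$ that flips $x$, the weight of the initial configuration is therefore at most $q^{-j}c_x(\sigma')$ times that of $\sigma'$. Changing variables to $\sigma'$ in each term gives both bounds. For the last claim, flip from right to left.
\end{proof}

\subsection{Final Bounds in Fourier Form}

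Let $\cR_y=\bigcup_{i\ge0}d_{y+ie_1}$. We write $\sum^*$ for the sum over all $y\in\Z^2$ and all finite sets $B$ disjoint from $\cR_y$. Put $y'=y+e_2$, $\kappa=2\sqrt q/(1-q)$, and
\begin{equation}\label{EqW}
W_{B,k}(y)=\hf(B,y)+\hf(B,y+ke_1)+\frac2\kappa\,\hf(B,y,y+ke_1).
\end{equation}

\begin{prop}[Hopping, Branching and Joint Motion]\label{PropFourier}
Let $f$ depend on finitely many of the variables $\eta_y$, and let $\sD=q^{-3}\cD(f)$. Then the following bounds and their transposes hold:
\begin{align}
\sum\nolimits^*\big(\hf(B,y')-\hf(B,y)\big)^2&\lesssim\sD,\label{EqHop}\\
\sum\nolimits^*\big(\hf(B,y,y')+\kappa\hf(B,y)\big)^2&\lesssim\sD,\label{EqBranch}\\
\sum\nolimits^*\ \sum_{k=1}^{\ell}\frac1k\big(W_{B,k}(y')-W_{B,k}(y)\big)^2&\lesssim\sD.\label{EqJoint}
\end{align}
\end{prop}

\begin{proof}
Let $\pi_y$ denote integration over the defects in $\cR_y$. If $\zeta$ depends only on these defects, Parseval's identity gives
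\begin{equation}\label{EqPars}
\sum_{B\cap\cR_y=\emptyset}\pi(f\zeta\phi_B)^2=\|\pi_y(f\zeta)\|^2,
\end{equation}
where the norm is that of $L^2(\pi)$. Let $n=n_y$ be the least $k\ge1$ for which $d_{y+ke_1}$ is odd. It is geometric with parameter $2p(1-p)$, it is independent of the state of $d_y$, and it is unchanged by flipping $S(y,n)$.

\textbf{Hopping.} Take $\zeta=\eta_{y'}-\eta_y=\sqrt{p(1-p)}\,(\phi_{y'}-\phi_y)$, which vanishes unless $d_y$ is odd. On that event, flipping $S(y,n)$ preserves the measure and reverses the sign of $\zeta$. Thus $\pi_y(f\zeta)=-\frac12\pi_y(\zeta\,\nabla_{y,n}f)$. Since $\pi(\zeta^2n)=1$, Cauchy--Schwarz and \eqref{EqSlideOdd} give
\[
\|\pi_y(f\zeta)\|^2\le\pi\big(\1\{d_y\text{ odd}\}\,n^{-1}(\nabla_{y,n}f)^2\big)\le q^{-2}\pi\big(\1\{d_y\text{ odd}\}\,\cE_{y,n}\big).
\]
The segments $S(y,n_y)$ with $d_y$ odd are disjoint, so the sum over $y$ is at most $2q^{-2}\cD(f)$. With \eqref{EqPars} this proves \eqref{EqHop}.

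\textbf{Branching.} Take
\[
\zeta=\1\{d_y\text{ full}\}-q^2\1\{d_y\text{ empty}\}=p(1-q)\Big(\phi_y\phi_{y'}+\frac\kappa2(\phi_y+\phi_{y'})\Big).
\]
If $d_y$ is full, flipping $S(y,n)$ empties it and multiplies the weight by $q^{-2}$. Thus $\pi_y(f\zeta)=-\pi_y(\1\{d_y\text{ full}\}\nabla_{y,n}f)$. Since $\pi(\1\{d_y\text{ full}\}n^3)\lesssim q^{-1}$, Cauchy--Schwarz and \eqref{EqSlideFull} give
\[
\|\pi_y(f\zeta)\|^2\lesssim q^{-1}\pi\big(\1\{d_y\text{ full}\}\,n^{-3}(\nabla_{y,n}f)^2\big)\le q^{-1}\pi(n^{-2}\cE_{y,n}).
\]
All segments $S(y,n_y)$ containing a given spin have the same right endpoint, so they have distinct lengths. The sum over $y$ is therefore $O(q^{-1}\cD(f))$. With \eqref{EqPars} and \eqref{EqHop} this proves \eqref{EqBranch}.

\textbf{Joint motion.} Let $k\le\ell$, $w=y+ke_1$, $w'=w+e_2$ and $\lambda=q^2/(1-q^2)$. Take
\[
\zeta=(\eta_{y'}+\lambda)(\eta_{w'}+\lambda)-(\eta_y+\lambda)(\eta_w+\lambda).
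\]
We have $\eta_y+\lambda=\frac q{1-q^2}(1+\frac2\kappa\phi_y)$. Hence $\pi(f\zeta\phi_B)$ equals $W_{B,k}(y')-W_{B,k}(y)$ times a constant of order $q^{3/2}$.

Let $\Omega_0$ be the event that $d_y$ and $d_w$ are both odd, and $\Omega_1$ the event that one is odd and the other full. If neither is odd then $\zeta=0$. On $\Omega_0$, flipping $S(y,k)$ preserves the weight and reverses the sign of $\zeta$. On $\Omega_1$ it multiplies the weight by $q^{-2}$ and multiplies $\zeta$ by $-\lambda/(1+\lambda)=-q^2$. Therefore
\[
\pi_y(f\zeta)=-\pi_y\big((\tfrac12\1_{\Omega_0}+\1_{\Omega_1})\,\zeta\,\nabla_{y,k}f\big).
\]
Let $m-1$ be the number of odd dominoes strictly between $d_y$ and $d_w$. As $k\le\ell$, we have $\pi(\1_{\Omega_0}m^3)\lesssim q^2$. Also $\pi(\Omega_1)\lesssim q^3$ and $|\zeta|\le2$. Cauchy--Schwarz and Lemma \ref{LemSlide} give
\[
\|\pi_y(f\zeta)\|^2\lesssim\pi\big((q^2m^{-3}\1_{\Omega_0}+q^3\1_{\Omega_1})(\nabla_{y,k}f)^2\big)\lesssim k\,\pi\big((m^{-3}\1_{\Omega_0}+q^3)\,\cE_{y,k}\big).
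\]
A given spin lies in at most $\ell^2$ of the segments $S(y,k)$, and in at most $j$ of those for which $\Omega_0$ holds and $m=j$. So dividing by $k$ and summing over $y$ and $k$ gives $O(\cD(f))$. This proves \eqref{EqJoint}. The transposes follow by symmetry.
\end{proof}

\section{Analysis of Fourier Coefficients: Upper Bound in Theorem \ref{ThmRel}}\label{SecUpper}

\subsection{Initial Notation}

Until Section \ref{SecSpins}, $f$ and $\sD$ are as in Proposition \ref{PropFourier}. Order $\Z^2$ by the value of $x_1+x_2$, breaking ties by $x_1$. Below, $A$ always denotes a nonempty finite set and $z=z(A)$ its largest element. Define
\[
u_A(x)=\hf(A,z+x),\qquad x\in\mathbb Q:=\{0,1,2,\dots\}^2\setminus\{0\}.
\]
The point $z+x$ is the largest element of $A\cup\{z+x\}$, so this set determines $A$ and $x$. Hence
\begin{equation}\label{EqMass}
\sum_A\sum_{x\in\mathbb Q}u_A(x)^2\le\var(f).
\end{equation}
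The half strips running east and north from $z+x$ avoid $A$, and $\cR_z$ avoids $A\setminus\{z\}$. So \eqref{EqHop}, its transpose and \eqref{EqBranch} give
\begin{equation}\label{EqGrad}
\sum_A\Big[\big(\kappa\hf(A)+u_A(e_2)\big)^2+\sum_{\{x,x'\}}\big(u_A(x)-u_A(x')\big)^2\Big]\lesssim\sD,
\end{equation}
where the inner sum is over nearest neighbour edges of $\mathbb Q$. Thus $u_A$ is close to $-\kappa\hf(A)$ near the origin, while \eqref{EqMass} forces it to decay. We now bound the cost of this decay from below.

\subsection{Main Bounds}

We first control the last term of \eqref{EqW}. Put $v_A(x,k)=\hf(A,z+x,z+x+ke_1)$ and $M=\lceil q^{-3/4}\rceil$.

\begin{lemma}[Aligned Coefficients]\label{LemAligned}
For each $i\in[1:M]$,
\[
\sum_A\sum_{j\ge1}\sum_{k\ge2M}v_A\big((i,j),k\big)^2\lesssim\beta^2\sD+q^{3/2}\var(f).
\]
The transposed bound also holds.
\end{lemma}

\begin{proof}
Any function $g$ on $[1:M]^2$ satisfies, at every point $x$,
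\begin{equation}\label{EqSob}
g(x)^2\lesssim(\log M)^2\sum_{\text{edges}}(\nabla g)^2+M^{-2}\sum g^2 .
\end{equation}
To see this, join $\{x\}$ to $[1:M]^2$ by $O(\log M)$ nested squares whose sides at most double at each step. By the Poincar\'e inequality on a square, consecutive averages of $g$ differ by $O((\sum(\nabla g)^2)^{1/2})$.

For fixed $A,j,k$, apply \eqref{EqSob} at the point $(i,1)$ to
\[
g(a,a')=\hf\big(A,\ z+(a,j),\ z+(i+k,\,j+a'-1)\big),
\]
and note that $g(i,1)=v_A((i,j),k)$. The two added points are the second largest and the largest elements of the index set. This set therefore determines $(A,j,k,a,a')$, and the terms $g^2$ sum to at most $\var(f)$.

An increment in $a'$ moves the largest point up by one, so its square is a term of \eqref{EqHop}. An increment in $a$ moves the other added point to the right. The vertical half strip above that move avoids $A$, and it avoids the largest point because $i+k>M$. So the square of this increment is a term of the transpose of \eqref{EqHop}. No term occurs twice, and the squared increments sum to $O(\sD)$. The transposed bound has the same proof.
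\end{proof}

Let $r$ be the power of two in $[q^{-2/3},2q^{-2/3})$. For a power of two $\rho$, let $I_\rho=[\rho:2\rho-1]$ and let $\bar u_A(\rho)$ be the average of $u_A$ on $I_\rho\times I_\rho$. Put $\omega_\rho=1$ if $\rho<\beta^4$ and $\omega_\rho=\log\rho$ otherwise. Summing over powers of two,
\begin{equation}\label{EqLogLog}
\sum_{\rho<r}\omega_\rho^{-1}\lesssim\log\beta .
\end{equation}

\begin{lemma}[Enhanced Diffusion]\label{LemEnh}
We have
\[
\sum_A\sum_{\rho<r}\omega_\rho\big(\bar u_A(2\rho)-\bar u_A(\rho)\big)^2\lesssim\sD+q^{3/2}\var(f).
\]
\end{lemma}

\begin{proof}
We pass vertically from $I_\rho\times I_\rho$ to $I_\rho\times I_{2\rho}$, and then horizontally to $I_{2\rho}\times I_{2\rho}$. We treat the first step. The second is handled in the same way with the transposed estimates.

Let $\delta_\rho(g)$ be the average of $g$ on $I_\rho\times I_{2\rho}$ minus its average on $I_\rho\times I_\rho$. Let $D_\rho=I_\rho\times[\rho:4\rho-1]$. These sets are disjoint and lie in $[1:M]^2$. Writing $\nabla g(x)=g(x+e_2)-g(x)$, Cauchy--Schwarz gives the two bounds
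\begin{equation}\label{EqTwo}
\delta_\rho(g)^2\lesssim\sum_{D_\rho}(\nabla g)^2,\qquad\delta_\rho(g)^2\lesssim\rho^{-2}\sum_{D_\rho}g^2 .
\end{equation}
The first bound and \eqref{EqGrad} take care of all $\rho<\beta^4$.

Now let $\beta^4\le\rho<r$ and $\ell\rho^{-1/4}\le k\le\ell$. Then $k\ge2M$. By \eqref{EqW},
\[
u_A(x)=W_{A,k}(z+x)-u_A(x+ke_1)-\tfrac2\kappa\,v_A(x,k).
\]
Apply the first bound of \eqref{EqTwo} to the first two terms, and the second bound to the third:
\[
\delta_\rho(u_A)^2\lesssim\sum_{x\in D_\rho}\Big[\big(\nabla W_{A,k}(z+x)\big)^2+\big(\nabla u_A(x+ke_1)\big)^2+\frac{v_A(x,k)^2}{q\rho^2}\Big].
\]
Divide by $k$ and sum over $k$, $\rho$ and $A$. Since $\sum_k1/k\asymp\log\rho$, the left side is of order $\sum_A\sum_\rho\omega_\rho\delta_\rho(u_A)^2$. On the right we have three terms, and for the last two we use $1/k\le q\rho^{1/4}$.
\begin{enumerate}
\item The first contributes $O(\sD)$, by \eqref{EqJoint} and the disjointness of the $D_\rho$.
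\item In the second, each edge occurs at most $\rho$ times for a given $\rho$. By \eqref{EqGrad} it contributes $\lesssim\sum_{\rho<r}q\rho^{5/4}\,\sD\lesssim\sD$.
\item For the third, apply Lemma \ref{LemAligned} to each of the $\rho$ values of $x_1$. It contributes
\[
\lesssim\sum_{\rho\ge\beta^4}\rho^{-3/4}\big(\beta^2\sD+q^{3/2}\var(f)\big)\lesssim\sD+q^{3/2}\var(f).\qedhere
\]
\end{enumerate}
\end{proof}

\begin{prop}[Functions of the Defects]\label{PropDef}
If $f$ depends on finitely many $\eta_y$, then $\var(f)\lesssim q^{-4}(\log\beta)\,\cD(f)$.
\end{prop}

\begin{proof}
Since $\bar u_A(1)=u_A(e_1+e_2)$, we can write
\[
\kappa\hf(A)=\big(\kappa\hf(A)+u_A(e_2)\big)+\big(u_A(e_1+e_2)-u_A(e_2)\big)+\sum_{\rho<r}\big(\bar u_A(2\rho)-\bar u_A(\rho)\big)-\bar u_A(r).
\]
Square this and sum over $A$. We bound the first two terms by \eqref{EqGrad}, the sum by Cauchy--Schwarz with \eqref{EqLogLog} and Lemma \ref{LemEnh}, and the last term by \eqref{EqMass}. As $\kappa^2\asymp q$, the result is
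\[
q\var(f)\lesssim(\log\beta)\big(\sD+q^{3/2}\var(f)\big)+r^{-2}\var(f).
\]
Both $q^{3/2}\log\beta$ and $r^{-2}\le q^{4/3}$ are $o(q)$, so the variances on the right can be absorbed.
\end{proof}

\subsection{General Functions of the Spins}\label{SecSpins}

\begin{proof}[Proof of the upper bound in Theorem \ref{ThmRel}]
Let $f$ depend on the spins in a box. The flips of entire rows and columns meeting the box are commuting involutions that preserve $\pi$ and the rates. Decompose $f$ into their joint eigenfunctions. These are orthogonal for both $\var$ and $\cD$, so we may treat them separately. The invariant component is a function of the defects in the box, and Proposition \ref{PropDef} applies to it.

Any other component $g$ changes sign when some line is flipped, say a row. The spins off this row determine which of the dominoes along it are odd, and the odd dominoes cut the row into finite segments. Condition on all spins outside the segments that meet the box. After a change of signs, these segments are independent Ising chains with free ends and coupling $\beta$. In particular $g$ has conditional mean zero.

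Couple two copies of the heat-bath dynamics of these chains in the usual way. An update leaves a disagreement with probability at most $\tanh(2\beta)$ times the fraction of neighbours that disagree. So the largest single-site disagreement probability decays at rate at least $1-\tanh(2\beta)\ge q^4$, and the spectral gap is at least $q^4$. The Metropolis rates dominate the heat-bath rates. Averaging over the conditioning gives $\var(g)\le q^{-4}\cD(g)$.

This proves the bound for $\trel$, and \eqref{EqFree} gives it for $\trel^{\rm free}(L)$.
\end{proof}

\section{Construction of a Slow Observable: Lower Bound in Theorem \ref{ThmRel}}\label{SecLower}

The test function is built in two steps. Section \ref{SecWeights} defines a function $G$ of finitely many points of $\R^2$. It counts the points, discounts those that are close together, and varies little when two aligned points move. Section \ref{SecSmooth} assigns to the defects positions that change only slightly when a pair is emitted, moves or is absorbed. We then evaluate $G$ at these positions.

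\subsection{Weights for Two and Three Points}\label{SecWeights}

Put $b=30$ and $J=\lfloor\frac12\log_4\beta\rfloor\asymp\log\beta$. In this section $\rho$ ranges over the $J$ scales $\beta^{4^j}$, $1\le j\le J$. Let $R$ be the largest value of $\rho^2$, so that $R=e^{o(\beta)}$. Let
\[
\theta(t)=\min\{1,(2-t)_+\},\qquad h_\rho(t)=\theta(\log t/\log\rho),\qquad h_\rho(0)=1 .
\]
Thus $h_\rho=1$ on $[0,\rho]$, $h_\rho=0$ on $[\rho^2,\infty)$, and $|h_\rho'(t)|\le1/(t\log\rho)$.

\begin{defn}[Discounted Count]
For $z,z',z''\in\R^2$ let $d$ be the smallest of the three mutual distances. Let $g_i$ and $s_i$ be the smallest and largest of the three distances between their $i$th coordinates. Define
\[
V^1_\rho=\theta\Big(\frac{g_2}{4b}\Big)\,h_\rho(g_1)\,\theta\Big(\frac{s_2}{\rho^4}\Big)\,\theta\Big(\frac{s_1\rho^8}{\ell}\Big),
\]
let $V_\rho^2$ be its transpose, and let $V_\rho=\max\{h_\rho(d),V^1_\rho,V^2_\rho\}$. Put
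\[
U(z,z')=\frac1J\sum_\rho h_\rho(|z-z'|),\qquad V=\frac1J\sum_\rho V_\rho,\qquad\Xi=V-U(z,z')-U(z,z'')-U(z',z'').
\]
For a finite family $Z$ of points, summing over its unordered couples and triples, let
\[
G(Z)=|Z|-2\sum U(z,z')-2\sum\Xi(z,z',z'').
\]
\end{defn}

The functions $U,V,\Xi$ are symmetric and translation invariant, and their values and Lipschitz constants are $O(1)$. Both $U$ and $V$ equal $1$ when two of their arguments are within distance $b$.

Write $\partial$ for the derivative in $z_2$. For $y,w\in\Z^2$ consider the set of triples with
\begin{equation}\label{EqCell}
|z|\le b,\qquad|z'-y|\le b,\qquad|z''-w|\le b .
\end{equation}
Let $\gamma(y)$ and $\gamma(y,w)$ be the essential suprema on this set of $|\nabla U(z,z')|$ and $|\partial V|$. Let $\cT$ be the set of $(y,w)$ for which $\Xi$ does not vanish identically on it. Finally let $\cA=[-3\ell:3\ell]\times[-b:b]$. If $w\in\cA$, then $h_\rho(|z-z''|)=h_\rho(|z_1-z_1''|)$ on \eqref{EqCell}, and so
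\begin{equation}\label{EqRegroup}
\partial U(z,z'')=0,\qquad\partial U(z,z')+\partial\Xi=\partial V .
\end{equation}

\begin{lemma}[Cost of the Weights]\label{LemWeights}
We have
\[
|\cT|\lesssim\frac\ell{\beta^2},\qquad\sum_y\gamma(y)^2\lesssim\frac1J,\qquad\sum_{w\in\cA}\frac1{1+|w|}\sum_y\gamma(y,w)^2\lesssim\frac1J .
\]
\end{lemma}

\begin{proof}
Scale $\rho$ contributes to $\Xi$ only if two of the three distances are below $\rho^2$, or if one of $V^1_\rho,V^2_\rho$ is positive. The first condition allows $O(\rho^8)$ values of $(y,w)$. The condition $V_\rho^1>0$ allows $O(\rho^4)$ values of $(y_2,w_2)$ and $O(\ell/\rho^6)$ values of $(y_1,w_1)$, and similarly for $V^2_\rho$. Summing $\rho^8+\ell/\rho^2$ over the scales bounds $|\cT|$.

Let $a_\rho(y)=(|y|\log\rho)^{-1}\1\{\rho/2\le|y|\le2\rho^2\}$. These functions have disjoint supports, and $\sum_ya_\rho(y)^2\lesssim1/\log\rho$. Since $\gamma(y)\lesssim J^{-1}\sum_\rho a_\rho(y)$, the second bound follows.

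For the third, fix $w\in\cA$ and $\rho$. On \eqref{EqCell} we have $g_2\le3b$, so $\theta(g_2/4b)=h_\rho(g_2)=1$. In particular $|\partial V^2_\rho|\le\rho^8/\ell$, and $V_\rho^2$ vanishes for all but $O(\ell)$ values of $y$. It remains to differentiate $\tilde V=\max\{h_\rho(d),V^1_\rho\}$.

\textbf{Case 1: $s_2>\rho^4$.} Here $z'$ is at distance more than $\rho^2$ from both other points, so $h_\rho(d)=h_\rho(|z_1-z_1''|)$. Hence $|\partial\tilde V|\le\rho^{-4}$. Moreover $\tilde V=h_\rho(d)$ unless $s_2\le2\rho^4$ and $z_1'$ is within $\rho^2$ of $z_1$ or $z_1''$. So the derivative vanishes for all but $O(\rho^6)$ values of $y$.

\textbf{Case 2: $s_2<\rho^4$.} Here $\partial V^1_\rho=0$, so $|\partial\tilde V|\le|h'_\rho(|z-z'|)|$. If $s_1\le\ell/\rho^8$, then $\tilde V=h_\rho(g_1)$ because $g_1\le d$, and the derivative is zero. A nonzero derivative thus requires $s_1>\ell/\rho^8$ and $|z-z'|\le\rho^2$, which force $|w|\ge\ell/(2\rho^8)$.

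Altogether,
\[
\gamma(y,w)\lesssim\frac1J\sum_\rho\Big[a_\rho(y)\,\1\Big\{|w|\ge\frac{\ell}{2\rho^8}\Big\}+\epsilon_\rho(y,w)\Big],\qquad\text{where}\quad\sum_y\epsilon_\rho(y,w)^2\lesssim\rho^{-2}\le\beta^{-8}.
\]
The sum of $1/(1+|w|)$ over $\cA$ is $O(\beta)$, so the terms $\epsilon_\rho$ contribute $O(\beta^{-7})$. Restricted to $|w|\ge\ell/(2\rho^8)$, the same sum is $O(\log\rho)$. As the $a_\rho$ have disjoint supports, they contribute $\lesssim J^{-2}\sum_\rho1=1/J$.
\end{proof}

\subsection{Smoothed Positions}\label{SecSmooth}

Split a set $\eta$ of defects into \emph{clusters}, by joining defects at distance $1$ (diagonal neighbours included). A \emph{particle} is a cluster of size $1$, $3$ or $5$. A \emph{pair} is a cluster $P$ of size $2$. We write $m(P)$ for its midpoint, and call it \emph{upright} if it meets two rows.

For a set $K$ of odd size, let $t_1\le t_2\le\cdots$ be the $i$th coordinates of its points, and put
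\[
\Psi_i(K)=t_1-t_2+t_3-\dots+t_{|K|}.
\]
The point $\Psi(K)$ lies in the smallest rectangle containing $K$. It depends only on the parities of $K$ in the rows and columns, so $\Psi(K\triangle Q_x)=\Psi(K)$. If $K$ consists of a point $z$ and a pair $P$, then
\begin{equation}\label{EqPsi}
\Psi_2(K)=z_2+\sgn(m_2(P)-z_2)\,\1\{P\text{ upright}\}.
\end{equation}

\begin{defn}[Smoothed Position]\label{DefSmooth}
Let $K$ be a particle of a finite set $\eta$. Let $n(K)$ be the minimum of $\ell$ and of $1+|\Psi(K')-\Psi(K)|$ over the other particles $K'$ with $|\Psi_2(K')-\Psi_2(K)|\le4$. Define $a(K)\le n(K)$ in the same way with $6$ in place of $4$. Put
\[
\bar\Psi_2(K)=\Psi_2(K)+\clip\sum_P\sgn\big(m_2(P)-\Psi_2(K)\big)\Big(1-\frac{|m(P)-\Psi(K)|}{n(K)}\Big)_+ .
\]
The sum is over upright pairs with $|m_2(P)-\Psi_2(K)|\le2$, and $\clip$ is the projection onto $[-1,1]$. Define $\bar\Psi_1$ by transposition. Finally, let $F(\eta)$ be the value of $G$ on the family of smoothed positions $\bar\Psi(K)$ of all particles.
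\end{defn}

Consider a flip at a site $x$ with $|\eta\cap Q_x|\ge2$, and let $\eta'=\eta\triangle Q_x$. Call a cluster of $\eta$ or $\eta'$ \emph{near} if it is within distance $1$ of $Q_x$, and \emph{far} otherwise. The two configurations have the same far clusters. There are $O(1)$ near clusters, and near particles and pairs lie within distance $6$ of $x$. Let $K_x$ and $K_x'=K_x\triangle Q_x$ be the unions of the near clusters of $\eta$ and $\eta'$.

If $|K_x|=2$, both $K_x$ and $K_x'$ are pairs in $Q_x$. If $|K_x|=3$, then $K_x\cup Q_x$ has diameter at most $2$, and each of $K_x,K'_x$ is either one particle, or a single defect together with a pair. In this case we identify the near particle of $\eta$ with that of $\eta'$. The \emph{persistent} particles are the far ones, together with this one when $|K_x|=3$.

Let $\bH=[-2\ell:2\ell]\times[-20:20]$ and let $\bV$ be its transpose.

\begin{lemma}[Displacements]\label{LemDisp}
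Let $K$ be a persistent particle of $\eta$, let $z\in K$, and let $\delta(K)$ be the absolute change of $\bar\Psi_2(K)$ under the flip.
\begin{enumerate}
\item[(i)] We have $\delta(K)\le4$, and $\delta(K)=0$ unless $x\in z+\bH$. Only $O(1)$ particles have $\delta(K)\ne0$.
\item[(ii)] If $|K_x|=2$, or if $|K_x|=3$ and no far pair meets $z+\bH$, then
\[
\delta(K)\lesssim\frac1{a(K)+|x-z|}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The point $\Psi(K)$ moves by at most $2$, and not at all if $K$ is far. This gives $\delta\le4$. The definition of $\bar\Psi_2(K)$ only involves positions and midpoints within $4$ rows and distance $n(K)\le\ell$ of $\Psi(K)$. This gives the second claim. Next suppose that $K,K'$ are far, that $\Psi(K')$ is in the row of $\Psi(K)$, and that it lies horizontally between $\Psi(K)$ and $x$, more than $7$ columns from $x$. Then no near particle or pair is within distance $n(K)$ of $\Psi(K)$, before or after the flip, so $\delta(K)=0$. This leaves $O(1)$ particles in each of $O(1)$ rows.

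(ii) If $|K_x|=2$, the particles are unchanged. The pairs $K_x,K'_x$ are either both upright, with equal $m_2$, or both not upright. Their midpoints are within distance $1$. So $\delta(K)\le1/n(K)$, and $\delta(K)=0$ unless $n(K)\gtrsim|x-z|$. As $n(K)\ge a(K)$, the claim follows.

Let $|K_x|=3$. Only one of the points $\Psi$ moves, and by at most $2$. So in both configurations $n(K)\gtrsim a(K)$, where $a(K)$ is computed in $\eta$. By assumption, only a near pair can contribute to $\bar\Psi_2(K)$.

If $K$ is near, then \eqref{EqPsi} shows that $\bar\Psi_2(K)=\Psi_2(K_x)+O(1/n(K))$ in $\eta$, and likewise in $\eta'$. Since $\Psi(K_x)=\Psi(K'_x)$ and $|x-z|\le2$, the claim follows.

If $K$ is far, suppose that a near pair $P$ contributes to $\bar\Psi_2(K)$ in one of the two configurations. The single near defect of that configuration is within distance $2$ of $m(P)$, and hence within $4$ rows of $\Psi(K)$. Therefore
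\[
|m(P)-\Psi(K)|<n(K)\le3+|m(P)-\Psi(K)| .
\]
So the contribution is at most $3/n(K)$, and $n(K)\gtrsim a(K)+|x-z|$.
\end{proof}

\subsection{The Dirichlet Form}

For the rest of this section $\eta$ denotes the set of defects in $[0:L-1]^2$, and $F_L=F(\eta)$. For $\xi\subset\Z^2$ define the increasing functions
\begin{align*}
X_z(\xi)&=\sum_{y\in\xi}\gamma(y-z),&Y_z(\xi)&=\#\{(y,y')\in\xi^2:\ y\ne y',\ (y-z,y'-z)\in\cT\},\\
X_{z,w}(\xi)&=\sum_{y\in\xi}\gamma(y-z,w-z),&N_z(\xi)&=\#\{y\in\xi:\ |y-z|\le2R\}.
\end{align*}
Put $\Gamma_z=X_z+Y_z$ and $\Gamma_{z,w}=X_{z,w}+Y_z$. When no argument is shown, $\pi$ of such a function is its mean over a Bernoulli$(p)$ subset of $\Z^2$.

The functions $\gamma(\cdot)$ and $\gamma(\cdot,w)$, $w\in\cA$, have supports of size $O(\ell)$, by \eqref{EqRegroup} and Lemma \ref{LemWeights}. So the second moment of $X_z$ or $X_{z,w}$ is at most $O(q)$ times the sum of the squares of its coefficients. Also $\pi(Y_z^2)\lesssim q^2|\cT|+q^3|\cT|^2$. Lemma \ref{LemWeights} now gives
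\begin{equation}\label{EqMom}
\pi(Y_z^2)\lesssim\frac q{\beta^2},\qquad\pi(N_z^2)\lesssim qR^2,\qquad\pi(\Gamma_z^2)\lesssim\frac qJ,\qquad\sum_{w\in z+\cA}\frac{\pi(\Gamma_{z,w}^2)}{1+|w-z|}\lesssim\frac qJ .
\end{equation}
For a fixed set $D$ and an increasing function $\Phi\ge0$, independence gives
\begin{equation}\label{EqMark}
\pi\big(\1\{D\subset\eta\}\,\Phi(\eta\setminus D)\big)\le q^{|D|}\,\pi(\Phi).
\end{equation}

\begin{prop}[Cost of One Site]\label{PropSite}
For every $x\in[1:L-1]^2$,
\[
\pi\big(\1\{|\eta\cap Q_x|\ge2\}(\nabla_xF_L)^2\big)\lesssim q^5/J .
\]
\end{prop}

\begin{proof}
Write $\nabla_xF_L=\Delta_1+\Delta_2$, where $\Delta_1$ is the change in $G$ evaluated on the smoothed positions of the persistent particles only. Label each persistent particle by one of its defects in $\eta$, leaving two defects of $\eta\cap Q_x$ unlabelled. Let $\cZ$ be the set of labels. Before and after the flip, each smoothed position is within distance $7$ of its label.

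\textbf{The term $\Delta_1$.} Change the coordinates one at a time. By Lemma \ref{LemDisp}(i) and its transpose, $O(1)$ of them change. It therefore suffices to bound the expected sum of the squared increments, and by symmetry we consider only vertical coordinates.

Let $K$ have label $z$. The derivative of $G$ in the vertical coordinate of $K$ is $O(\Gamma_z(\cZ\setminus\{z\}))$. If $w\in z+\cA$ is any other label, we can group the terms containing $w$ with the two-point terms, using \eqref{EqRegroup}. This shows that the derivative is also $O(\Gamma_{z,w}(\cZ\setminus\{z,w\}))$. The increment is at most $\delta(K)$ times either bound.

In each case below we choose a set $D\subset\eta$ containing no labels other than $z$ and, when it is used, $w$. We then apply \eqref{EqMark} and \eqref{EqMom}, and sum over the possible locations. Recall that we may assume $x\in z+\bH$.

\emph{Case 1: Lemma \ref{LemDisp}(ii) applies and $a(K)=\ell$.} Let $D$ consist of $z$ and the two unlabelled defects in $Q_x$. There are $O(\ell)$ choices and $\delta(K)\lesssim1/\ell$. The contribution is $\lesssim q^3\cdot\ell\cdot\ell^{-2}\cdot q/J$.

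\emph{Case 2: Lemma \ref{LemDisp}(ii) applies and $a(K)<\ell$.} Let $w$ label a particle attaining the minimum in $a(K)$, and add $w$ to the set $D$ of Case 1. Then $w-z\in\cA$ and $a(K)\gtrsim1+|w-z|$. The contribution is
\[
\lesssim q^4\sum_{v\in\cA}\ \sum_{z\in x+\bH}\frac{\pi(\Gamma_{0,v}^2)}{(1+|v|+|x-z|)^2}\lesssim q^4\sum_{v\in\cA}\frac{\pi(\Gamma^2_{0,v})}{1+|v|}\lesssim\frac{q^5}J .
\]

\emph{Case 3: $|K_x|=3$ and a far pair $P$ meets $z+\bH$.} Given $z$, there are $O(\ell)$ choices of $P$. If $K$ is near, take $D=K_x\cup P$. The contribution is $\lesssim q^5\ell\cdot q/J$. If $K$ is far, let $w$ label the near particle, so that $w-z\in\cA$, and take $D=K_x\cup P\cup\{z\}$. The contribution is
\[
\lesssim q^6\ell\sum_{v\in\cA}\pi(\Gamma_{0,v}^2)\lesssim q^6\ell^2\cdot q/J .
\]

\emph{Case 4: $|K_x|\ge4$.} Here all persistent particles are far. Let $D$ consist of $z$ and four defects of $K_x$ within distance $O(1)$ of $x$. The contribution is $\lesssim q^5\ell\cdot q/J$.

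All these contributions are $O(q^5/J)$.

\textbf{The term $\Delta_2$.} This vanishes unless $|K_x|\ge4$. It is then the change in the sum of those terms of $G$ that involve a near particle. Suppose that one of the two configurations has $j$ near particles. Their smoothed positions are within distance $7$ of $x$. So $U=1$ for any two of them, and $V=1$ for any triple containing two of them. The terms involving a near particle therefore add up to
\[
j-2\binom j2+4\binom j3+2(j-2)\sum_{z,\,w}U(z,w)-2\sum_{z,\,\{w,w'\}}\Xi(z,w,w'),
\]
where $z$ runs over the near smoothed positions and $w,w'$ over the far ones.

For $j\le3$ the first three terms add up to $j\bmod2$. If $|K_x|=4$, then $j\in\{0,2\}$ in both configurations, so the $U$ term vanishes as well. If $|K_x|=5$, then $j\in\{1,3\}$ in both. Here we used that $K'_x$ is either smaller than $K_x$ or again has two defects in $Q_x$. Consequently
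\[
|\Delta_2|\lesssim\1\{|K_x|\ge4\}\,Y_x(\eta\setminus K_x)+\1\{|K_x|\ge5\}\,N_x(\eta\setminus K_x)+\1\{|K_x|\ge6\}.
\]
Apply \eqref{EqMark} with four, five or six defects of $K_x$ within distance $O(1)$ of $x$. By \eqref{EqMom}, the contribution of $\Delta_2^2$ is $\lesssim q^5\beta^{-2}+q^6R^2+q^6\lesssim q^5/J$.
\end{proof}

\subsection{The Variance}

\begin{lemma}[Adding a Defect]\label{LemAdd}
For $y\in[0:L-1]^2$, the difference $F(\eta\cup\{y\})-F(\eta\setminus\{y\})$ is always $O(\ell^2)$. Its mean is $1+o(1)$ as $\beta\to\infty$, uniformly in $y$ and $L$.
\end{lemma}

\begin{proof}
Let $\xi=\eta\setminus\{y\}$. Adding $y$ creates or destroys $O(1)$ particles, all within distance $6$ of $y$. If $N_y(\xi)=0$, it creates exactly one and destroys none. The smoothed positions of the other particles move by at most $2$, and only for particles contained in $y+(\bH\cup\bV)$. Hence
\[
|F(\xi\cup\{y\})-F(\xi)-1|\lesssim N_y(\xi)+Y_y(\xi)+\sum_{z\in\xi,\ z-y\in\bH\cup\bV}\Gamma_z(\xi\setminus\{z\}).
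\]
The right side is at most $O(\ell(R^2+|\cT|))=O(\ell^2)$. By \eqref{EqMark}, its mean is $\lesssim(1+q\ell)(qR^2+q^2|\cT|)=o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{ThmRel}]
Let $L\ge q^{-10}$. We bound the interior terms of $\cD_L(F_L)$ by \eqref{EqDir} and Proposition \ref{PropSite}, and the $O(L)$ boundary terms by Lemma \ref{LemAdd}. This gives
\begin{equation}\label{EqDF}
\cD(F_L)\le\cD_L(F_L)\lesssim L^2q^5/J+L\ell^4\lesssim L^2q^5/\log\beta .
\end{equation}
By Lemma \ref{LemAdd}, $\cov(F_L,\eta_y)=(1+o(1))\,p(1-p)$ for every $y\in[0:L-1]^2$. Therefore
\begin{equation}\label{EqVF}
\var(F_L)\ge\frac{\cov(F_L,H_L)^2}{\var(H_L)}\asymp L^2q .
\end{equation}
Together with \eqref{EqFree}, these bounds give $\trel\ge\trel^{\rm free}(L)\gtrsim q^{-4}\log\beta$.
\end{proof}

\section{Analysis of Autocorrelation Times: Proof of Theorem \ref{ThmAuto}}\label{SecAuto}

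For the energy, \eqref{EqInt} and Theorem \ref{ThmRel} give $\tint(H_L)\lesssim q^{-4}\log\beta$. Taking $f=F_L$ in \eqref{EqInt} and using \eqref{EqDF} and \eqref{EqVF} gives the matching lower bound. It remains to treat $\sigma_0$, which has mean zero and variance one. In this section $\eta$ is again the set of all defects.

\subsection{Upper Bound}

Let $S$ be the segment $S(y,k)$ that contains the origin and lies between two consecutive odd dominoes. Then $\pi(|S|)\lesssim1/q$. Flipping $S$ preserves $\pi$ and reverses $\sigma_0$. For local $f$, let $\nabla_Sf$ be the resulting change. By Cauchy--Schwarz and \eqref{EqSlideOdd},
\[
\pi(\sigma_0f)^2=\tfrac14\,\pi(\sigma_0\nabla_Sf)^2\le\pi(|S|)\,\pi\big(|S|^{-1}(\nabla_Sf)^2\big)\lesssim q^{-3}\cD(f).
\]
By \eqref{EqInt}, $\tint(\sigma_0)\lesssim q^{-3}$.

\subsection{Lower Bound}

We smooth $\sigma_0$ over the positions of the pairs that can reach the origin. Call $i\in\Z$ \emph{marked} if the domino $d_{(i,-1)}$ is a cluster of $\eta$. Define signs $(s_t)_{t\in\Z}$ by $s_0=1$ and the rule that $s_{t+1}=-s_t$ exactly when $t$ is marked. Let $n_\pm$ be the minimum of $\ell$ and the least $t\ge1$ such that $\{\pm t\}\times[-3:3]$ contains a cluster of size one. Let $M_1$ be the average of $s_t$ over $[-n_-:n_+]$, and let $M_2$ be its transpose. Let $\chi=0$ if $Q_0$ contains a cluster consisting of two diagonal neighbours, and $\chi=1$ otherwise. The test function is
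\[
f=\sigma_0\,\chi\,M_1M_2 .
\]
It is local and $|f|\le1$. It equals $\sigma_0$ unless one of $O(\ell)$ specified pairs is present, so $\pi(\sigma_0f)=1-O(q)$. By \eqref{EqInt} it suffices to show that $\cD(f)\lesssim q^3$. We use \eqref{EqDir} and the notation of Section \ref{SecSmooth}. Only the $O(\ell)$ sites $x\in\bH\cup\bV$ contribute.

\textbf{Case 1: $|K_x|=2$.} The flip of a diagonal pair does not change $f$, because of the factor $\chi$. By symmetry we may then assume that the pair is vertical, and $f$ changes only if $x=(t,0)$ for some $t$. A mark moves between $t-1$ and $t$. Among the products $\sigma_0s_{t'}$, only the one with $t'=t$ changes, and this is also true when $t=0$. Thus
\[
|\nabla_xf|\le\frac{2\cdot\1\{-n_-\le t\le n_+\}}{n_-+n_+}\lesssim\frac1{|t|+\nu}\,,
\]
where $\nu$ is defined like $n_-+n_+$, but using all defects outside $Q_x$ in place of clusters of size one. The variable $\nu$ is independent of $\eta\cap Q_x$. It is at least the variable $\nu_0$ defined from all defects, and $\pi(\nu_0\le k)\lesssim(qk)^2$. So this case contributes
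\[
\lesssim q^2\sum_t\pi\big((|t|+\nu_0)^{-2}\big)\lesssim q^2\,\pi(1/\nu_0)\lesssim q^3 .
\]

\textbf{Case 2: $|K_x|=3$.} The sites with $|x|\le20$ contribute $O(q^3)$. Of the four remaining arms, consider $x\in\bH$ with $x_1>20$, as the others are treated in the same way. Only $M_1$ can change. Configurations in which a far pair marks a site of $[-\ell:\ell]$ contribute $\lesssim\ell q^3\cdot\ell q^2\lesssim q^3$ in total.

Suppose that there is no such pair. In each of $\eta,\eta'$, either $M_1=1$, or a near pair marks a site $i<n_+$ with $|i-x_1|\le2$. In the latter case the single near defect forces $n_+\le i+2$, and so $1-M_1\lesssim1/|x|$. The contribution is $\lesssim q^3\sum_{x\in\bH\setminus\{0\}}|x|^{-2}\lesssim q^3$.

\textbf{Case 3: $|K_x|\ge4$.} This has probability $O(q^4)$ for each $x$, so it contributes $O(\ell q^4)=O(q^3)$.

Hence $\tint(\sigma_0)\gtrsim q^{-3}$, which completes the proof of Theorem \ref{ThmAuto}.\qed

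\end{document}
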